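\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cO{\mathcal{O}}
\newcommand\cV{\mathcal{V}}
\newcommand\srE{\mathscr{E}}
\newcommand\srF{\mathscr{F}}
\newcommand\srG{\mathscr{G}}
\newcommand\srQ{\mathscr{Q}}
\newcommand\srV{\mathscr{V}}
\newcommand\srX{\mathscr{X}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\TT{\mathbb{T}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\bE{\mathbf{E}}
\newcommand\bS{\mathbf{S}}
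\newcommand\bfv{\mathbf{v}}
\newcommand\rH{\mathrm{H}}
\newcommand\fro{\mathfrak{o}}
\newcommand\frM{\mathfrak{M}}
\newcommand\DX{\mathrm{D}^{(1)}(\srX)}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\NS}{NS}

\subjclass[2020]{14C25, 14D15, 14F08, 14J28}

\begin{document}

\title[O'Grady's filtration and Kuranishi spaces]{O'Grady's filtration and Kuranishi spaces on twisted K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We turn the bound of Shen--Yin--Zhao and Chen--Li--Zhang--Zhang on second Chern classes into an equality. Let $\cE$ be a complex on a twisted K3 surface, not assumed stable, simple or unobstructed, and let $d(\cE)=\frac12\dim\Ext^1(\cE,\cE)$.
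\begin{itemize}
\item The first step of O'Grady's filtration containing $c_2(\cE)$ has index $d(\cE)-\dim O_\cE$, where $O_\cE$ is the locus of deformations of $\cE$ with the same second Chern class.
\item On every irreducible component $Y$ of the Kuranishi space of $\cE$, the optimal bound for this index is $\dim Y-d(\cE)$. It is smaller than $d(\cE)$ whenever $\cE$ is obstructed.
\end{itemize}
We impose a divisibility condition on the rank of $\cE$. It is vacuous in the untwisted case, and it is vacuous on a twisted K3 surface exactly when the earlier bound holds there.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{O'Grady's filtration on K3 categories}
Let $X$ be a complex projective K3 surface with Beauville--Voisin class $\fro_X$ \cite{BV04}. O'Grady's filtration \cite{OG13} of the rational Chow group $\CH_0(X)$ consists of the subsets
\[
\bS_i(X)=\big\{[x_1]+\dots+[x_i]+a\,\fro_X \ \big|\ x_1,\dots,x_i\in X,\ a\in\QQ\big\}.
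\]
Let $\srX\to X$ be a twisted K3 surface \cite{Lie07}, with bounded derived category of twisted sheaves $\DX$. For $\cE\in\DX$ put
\[
d(\cE)=\tfrac12\dim\Ext^1(\cE,\cE),\qquad \ell(\cE)=\min\{i\mid c_2(\cE)\in\bS_i(X)\}.
\]
We call $\ell(\cE)$ the \emph{level} of $\cE$. The basic estimate of the subject is
\begin{equation}\label{eq:old}
\ell(\cE)\le d(\cE).
\end{equation}
In the untwisted case it is due to Shen--Yin--Zhao \cite{SYZ20}, after work of Huybrechts, O'Grady and Voisin \cite{Huy10,OG13,Voi15}. The twisted version is the main theorem of Chen--Li--Zhang--Zhang \cite[Theorem 1.1]{CLZZ}. There $c_2(\cE)$ is corrected by $\rank(\cE)\fro_\srX$ for a twisted Beauville--Voisin class $\fro_\srX$. S.~Li and Z.~Li \cite{LL26} have since proved that $\fro_\srX=\fro_X$, which removes the correction; a special case was obtained by Mazzanti \cite{Maz26}.

For stable objects in a smooth projective Bridgeland moduli space, the level is related to the dimension of the rational equivalence orbit in that space: see \cite{LZ22}, \cite[Theorem 1.4]{CLZZ} and \cite[Corollary 1.3]{LL26}. These results do not apply to an arbitrary object, for which \eqref{eq:old} can be far from sharp. Our purpose is to compute the difference between its two sides.

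Let $(\Def(\cE),0)$ be the Kuranishi space of $\cE$, that is, the base of an algebraic miniversal deformation (see \S\ref{ssec:kur}). Its tangent space at $0$ has dimension $2d(\cE)$, but it is singular and reducible in general. Let $O_\cE\subseteq\Def(\cE)$ be the set of deformations whose second Chern class is $c_2(\cE)$. We write $\dim O_\cE$ for the largest dimension of an irreducible closed subset of $\Def(\cE)$ which lies in $O_\cE$ and \emph{passes through $0$}.

Extending the terminology of \cite{LL26}, we call $\cE$ a \emph{Beauville--Voisin object} if $\dim O_\cE\ge d(\cE)$. We call an object \emph{admissible} if its rank lies in the subgroup of $\ZZ$ generated by the ranks of Beauville--Voisin objects. Our main result is:

\begin{theorem}\label{thm:exact}
For every admissible $\cE\in\DX$,
\[
\ell(\cE)=d(\cE)-\dim O_\cE .
\]
In other words, $c_2(\cE)\in\bS_i(X)$ if and only if $\dim O_\cE\ge d(\cE)-i$.
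\end{theorem}

The second result sharpens \eqref{eq:old} using deformation theory alone.

\begin{theorem}\label{thm:comp}
Let $\cE\in\DX$ be admissible and let $Y$ be any irreducible component of $\Def(\cE)$. Then
\[
c_2(\cE)\in\bS_{\dim Y-d(\cE)}(X).
\]
This is optimal: the object at a very general point of $Y$ has level exactly $\dim Y-d(\cE)$.
\end{theorem}

Thus \eqref{eq:old} improves by the codimension of $Y$ in $\Ext^1(\cE,\cE)$, and it is strict for every obstructed object. As far as we know, both theorems are new already for untwisted K3 surfaces.

For example, let $\cE=\CC_x^{\oplus n}$ with $[x]\neq\fro_X$, so that $d(\cE)=n^2$ and $\ell(\cE)=1$. Here $\Def(\cE)$ is locally the scheme of pairs of commuting $n\times n$ matrices. It has dimension $n^2+n$, and its very general point has level $n$. The set $O_\cE$ contains the nilpotent commuting pairs, which form a variety of dimension $n^2-1$ \cite{Bar01}.

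Admissibility costs nothing in comparison with \eqref{eq:old}:

\begin{proposition}\label{prop:adm}
Let $e$ be the order of the Brauer class of $\srX$.
\begin{enumerate}[\rm(i)]
\item All objects of $\DX$ are admissible if and only if all of them satisfy \eqref{eq:old}.
\item All objects are admissible if $e\le2$, or if $\rank\NS(X)\ge4$.
\item Every object whose rank is divisible by $e^2$ is admissible.
\end{enumerate}
\end{proposition}

By (i), if one grants \cite[Theorem 1.1]{CLZZ} as stated, our theorems hold for every object on every twisted K3 surface. We keep the hypothesis because the proof given there uses Beauville--Voisin bundles of suitable ranks, and the existence of such a bundle of rank $e$ is treated as an assumption in \cite[Corollary 1.3]{LL26}. We do not use \cite[Theorem 1.1]{CLZZ}, and we do not settle this existence problem (see \S\ref{ssec:rem}). Part (ii) is taken from \cite{LL26}. By (iii), the formula $\ell(\cE)=e^2d(\cE)-\dim O_{\cE^{\oplus e}}$ holds with no hypothesis at all.

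\subsection{The filtration on Kuranishi spaces}
Theorem \ref{thm:exact} is part of a description of how the level varies on $\Def(\cE)$. For a subvariety $Z\subseteq\Def(\cE)$, let $\ell(Z)$ be the level at a very general point of $Z$. It is the largest level that occurs on $Z$.

\begin{theorem}\label{thm:strata}
Let $\cE$ be admissible, let $d=d(\cE)$, and let $Y$ be an irreducible component of $\Def(\cE)$.
\begin{enumerate}[\rm(i)]
\item If $Z$ is maximal among the subvarieties of $Y$ on which $c_2$ is constant, then $\dim Z=d-\ell(Z)$.
\item If $Z$ is maximal among the subvarieties of $Y$ with $\ell(Z)=i$, then $\dim Z=d+i$.
\item For $0\le i\le\dim Y-d$, the points of level exactly $i$ are Zariski dense in $Y$.
\end{enumerate}
\end{theorem}

One step of the proof needs no admissibility and has the following consequence.

\begin{corollary}\label{cor:half}
For every $\cE\in\DX$, each irreducible component of $\Def(\cE)$ has dimension at least $\frac12\dim\Ext^1(\cE,\cE)$.
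\end{corollary}

\subsection{Organization of the paper}
Section \ref{sec:pre} collects facts on zero-cycles and deformations, including a precise form of Mukai's lemma on extensions.

Section \ref{sec:cc} constructs constant cycle subvarieties through a prescribed point. This is the source of the lower bound for $\dim O_\cE$.

Section \ref{sec:upper} proves the upper bound. We attach a defect to a family with constant second Chern class and show that it does not increase when we take a general cone. This reduces arbitrary complexes to line bundles on curves. The plan of bounding the level by a large family of rationally equivalent cycles is Voisin's \cite{Voi15}. The use of cokernels of maps between twisted bundles of equal rank, and of Beauville--Voisin bundles to balance the ranks, comes from \cite{CLZZ}.

Section \ref{sec:dim} bounds $\dim\Def(\cE)$ from below, by a d\'evissage modelled on \cite{SYZ20}. The theorems are proved in Section \ref{sec:proof}.

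\subsection*{Convention}
We work over $\CC$, and Chow groups have rational coefficients. Varieties are irreducible, subvarieties are closed, and points are closed points.

\section{Preliminaries}\label{sec:pre}

\subsection{Twisted sheaves and zero-cycles}
Let $\srX\to X$ be a $\mu_m$-gerbe. Chern characters of twisted sheaves are normalized as in \cite[\S2.2]{CLZZ}: they are the classes on $X$ which pull back to the usual ones on $\srX$. A \emph{family} over a scheme $T$ of finite type is a perfect complex $\srE$ of $1$-fold twisted sheaves on $\srX\times T$. Its Kodaira--Spencer map at $t$ is denoted by $\kappa_t\colon T_tT\to\Ext^1(\srE_t,\srE_t)$.

Fix a very ample divisor $H$ and a twisted vector bundle $\cV$ of minimal positive rank. The rank of any object is a multiple of $\rank\cV$, which is a multiple of $e$. Nonzero endomorphisms of $\cV$ are injective, so $\cV$ is simple. Stability of a twisted sheaf $\cF$ refers to the Hilbert polynomial $\chi(\cV^\vee\otimes\cF(nH))$. Harder--Narasimhan filtrations, Jordan--H\"older filtrations and moduli spaces exist as usual \cite{Sim94,Yos06}. The moduli space of stable sheaves is smooth of dimension $2d(\cF)$ at $\cF$.

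Put $A=\CH_0(X)/\QQ\fro_X$. For $\xi=(x_1,\dots,x_n)\in X^n$, write $[\xi]=\sum[x_j]\in A$. For $z\in A$, let $\ell(z)$ be the least $n$ such that $z=[\xi]$ for some $\xi\in X^n$. Let $z(\cE)\in A$ be the image of $c_2(\cE)$, so that $\ell(\cE)=\ell(z(\cE))$. Products of divisors vanish in $A$ \cite{BV04}. Hence $z=-\ch_2$ is additive on distinguished triangles and is unchanged by tensoring with line bundles.

A \emph{constant cycle curve} is an irreducible curve in $X$ whose points all vanish in $A$. We use the following known facts.
\begin{enumerate}[\rm(Z1)]
\item The map $X\to A$ is not constant \cite{Mum68}, and the integral Chow group of zero-cycles on $X$ is torsion-free \cite{Roi80}.
\item There is an ample divisor whose components are rational curves \cite{MM83}. Rational curves are constant cycle curves, and there are infinitely many constant cycle curves \cite[\S2]{Voi15}.
\item For $z\in A$ and $a\in\QQ^\times$ we have $\ell(az)=\ell(z)<\infty$ \cite{OG13}.
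\item If $[\xi]$ takes a constant value $z$ on a subvariety $Z$ of $X^n$ or of $X^{(n)}$, then $\ell(z)\le n-\dim Z$ \cite[Theorem 2.1]{Voi15}.
\item The locus where an algebraic family of zero-cycles vanishes in $A$ is a countable union of subvarieties \cite[Chapter 10]{Voi03}.
\end{enumerate}
After resolving the base, (Z5) applies to $z(\srE_t)-[\xi]$ on $T\times X^i$, for any family $\srE$. So $\{t\mid\ell(\srE_t)\le i\}$ is a countable union of subvarieties. If $T$ is a variety and this set is all of $T$, then $z(\srE_t)=[\xi]$ holds on some subvariety of $T\times X^i$ which maps onto $T$.

The identity $\fro_\srX=\fro_X$ enters only in the following form.

\begin{theorem}[{\cite[Theorem 1.2 and \S4]{LL26}}]\label{thm:LL}
There is a stable twisted bundle $\cF_0$ of positive rank, with $d(\cF_0)=1$ and $z(\cF_0)=0$, which lies on a rational curve in its moduli space.
\end{theorem}

In particular, $\cF_0$ is a Beauville--Voisin object.

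\subsection{Kuranishi spaces}\label{ssec:kur}
We allow objects with negative self-extensions, so we use the moduli stack of To\"en--Vaqui\'e.

\begin{lemma}\label{lem:kur}
For $\cE\in\DX$ there are a pointed affine scheme $(\Def(\cE),0)$ of finite type, all of whose irreducible components contain $0$, and a family $\srE$ over it such that $\srE_0\cong\cE$ and $\kappa_0$ is bijective. They can be chosen so that the following hold at each $b\in\Def(\cE)$, where $k(b)=\dim\ker\kappa_b$.
\begin{enumerate}[\rm(i)]
\item Every pointed family with central fibre $\srE_b$ is, \'etale locally, pulled back from $(\Def(\cE),b)$. The completion of $\Def(\cE)$ at $b$ is the product of the completion of $\Def(\srE_b)$ at $0$ with a smooth factor of dimension $k(b)$.
\item $k(b)+d(\srE_b)=d(\cE)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dg enhancement of $\DX$ is smooth and proper. By \cite{TV07}, its objects form a locally geometric derived stack $\frM$, locally of finite presentation, whose tangent complex at $\cE$ is $\RHom(\cE,\cE)[1]$. Choose a smooth affine chart $U\to\frM$ and a point $0\in U$ over $\cE$. Cut $U$ by functions whose differentials at $0$ restrict to a basis of $(\ker\kappa_0)^\vee$. Near $0$ the result is still smooth over $\frM$, so we may assume that $\kappa_0$ is bijective. Let $\Def(\cE)$ be a small neighbourhood of $0$ in the classical truncation of $U$. Then (i) follows from smoothness and the uniqueness of formal miniversal deformations.

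For (ii), consider the triangle $\TT_{U/\frM}\to\TT_U\to\TT_\frM$ at $b$. The first term has cohomology in degrees $\le0$, and the second in degrees $\ge0$. The long exact sequence and Serre duality give
\[
\chi(\TT_{U/\frM}|_b)=k(b)+\sum_{i\le0}(-1)^i\dim\Ext^i(\srE_b,\srE_b)=k(b)+d(\srE_b)+\tfrac12\chi(\srE_b,\srE_b).
\]
Both Euler characteristics are locally constant, $\Def(\cE)$ is connected, and $k(0)=0$.
\end{proof}

The space $\Def(\cE)$ is unique \'etale locally at $0$, so $\dim O_\cE$ is well defined. If $\cE$ is a nonzero sheaf, then
\begin{equation}\label{eq:obs}
\dim\Def(\cE)\ge 2d(\cE)-\dim\End(\cE)+1.
\end{equation}
Indeed, obstructions lie in the kernel of the trace $\Ext^2(\cE,\cE)\to\rH^2(X,\cO_X)$ \cite{Muk84,Art89}. The twisted case follows by tensoring with $\cV^\vee$, which multiplies the trace of an obstruction by $\rank\cV$. The trace is Serre dual to the identity of $\cE$, so its kernel has dimension $\dim\End(\cE)-1$.

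\subsection{Deformations of an extension}
Consider a distinguished triangle
\begin{equation}\label{eq:tri}
\cF\longrightarrow\cE\longrightarrow\cG\xrightarrow{\ u\ }\cF[1].
\end{equation}
Represent $\cF$ and $\cG$ by complexes of injectives, and $\cE$ by their sum with the triangular differential defined by $u$. Then $C=\RHom(\cE,\cE)$ has subcomplexes $C''\subseteq C'\subseteq C$ of strictly upper triangular and upper triangular matrices, with
\[
C''=\RHom(\cG,\cF),\quad C'/C''=\RHom(\cF,\cF)\oplus\RHom(\cG,\cG),\quad C/C'=\RHom(\cF,\cG).
\]
Let $W\subseteq\Ext^1(\cE,\cE)$ be the image of $\Ext^1(\cG,\cF)$. Let $J\subseteq\Ext^1(\cF,\cF)\oplus\Ext^1(\cG,\cG)$ be the image of $\Hom(\cF,\cG)$ under the connecting map, which up to signs is $f\mapsto(uf,fu)$. The next lemma refines Mukai's inequality \cite[Corollary 2.8]{Muk87}, a version of which is used in \cite{SYZ20}.

\begin{lemma}\label{lem:ext}
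With this notation:
\begin{enumerate}[\rm(i)]
\item $d(\cE)=d(\cF)+d(\cG)+\dim W-\dim J$.
\item If $\cF$ and $\cG$ are fixed and $u$ is deformed to $u+\epsilon u'$, the class of the resulting deformation of $\cE$ is the image of $u'$ in $W$.
\item Let $\kappa_\cF,\kappa_\cE,\kappa_\cG$ be the classes of a first order deformation of \eqref{eq:tri}. If $\kappa_\cE\in W$, then $(\kappa_\cF,\kappa_\cG)\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W'$ be the image of $\rH^1(C')$ in $\Ext^1(\cE,\cE)$. It is the kernel of $\Ext^1(\cE,\cE)\to\Ext^1(\cF,\cG)$. This map is Serre dual to the one defining $W$, so $W'$ has codimension $\dim W$.

The long exact sequences give $W'/W\cong K/J$, where $K$ is the kernel of
\[
\Ext^1(\cF,\cF)\oplus\Ext^1(\cG,\cG)\longrightarrow\Ext^2(\cG,\cF),\qquad(a,b)\longmapsto au\pm ub.
\]
Up to signs on the two summands, this map is Serre dual to the one defining $J$. Hence $K$ has codimension $\dim J$, and
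\[
2d(\cE)=2\dim W+\dim K/J=2\dim W+2d(\cF)+2d(\cG)-2\dim J.
\]
This is (i). A first order deformation of \eqref{eq:tri} perturbs the differential of $\cE$ by a cocycle in $C'$. Its diagonal entries represent $\kappa_\cF$ and $\kappa_\cG$, and its corner entry is the perturbation of $u$. This gives (ii), and (iii) follows from $W'/W\cong K/J$.
\end{proof}

\section{Constant cycle subvarieties through a given point}\label{sec:cc}

Let $Y$ be a variety and let $w\colon Y\to A$ be any map on points. For $y\in Y$, let $\nu_y(w)$ be the largest dimension of a subvariety through $y$ on which $w$ vanishes, or $-\infty$ if $w(y)\ne0$. The result of this section removes auxiliary points of $X$ without losing the point $y$.

\begin{proposition}\label{prop:elim}
Define $s\colon X^N\to A$ by $s(x_1,\dots,x_N)=\sum\epsilon_j[x_j]$, where $\epsilon_j=\pm1$. Let $\xi\in X^N$ satisfy $s(\xi)=0$. Then
\[
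\nu_y(w)\ge\nu_{(y,\xi)}(w+s)-N .
\]
\end{proposition}

\subsection{Removing one or two points}
The first lemma is a pointed variant of the induction step in the proof of \cite[Theorem 2.1]{Voi15}.

\begin{lemma}\label{lem:one}
Let $\epsilon=\pm1$, and let $L\subseteq Y\times X$ be a subvariety on which $w(y')+\epsilon[x']$ vanishes. If the fibre $L_y\subseteq X$ meets a constant cycle curve, then $\nu_y(w)\ge\dim L-1$.
\end{lemma}

\begin{proof}
We claim that some constant cycle curve $R$ meets $L_y$ in a nonempty finite set. This is clear if $L_y$ is finite, so suppose that $L_y$ contains a curve. By (Z1) we have $L_y\neq X$. Take the union of the ample divisor in (Z2) and a constant cycle curve not contained in $L_y$. This union is connected, meets $L_y$, and is not contained in $L_y$. Hence one of its components $R$ meets $L_y$ without being contained in it.

Let $L'$ be an irreducible component of $L\cap(Y\times R)$ containing a point over $y$. Then $\dim L'\ge\dim L-1$. The map $L'\to Y$ is proper, and its fibre over $y$ is finite and nonempty. So its image is a subvariety of dimension $\dim L'$ through $y$, and $w$ vanishes on it.
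\end{proof}

\begin{lemma}\label{lem:two}
Let $L\subseteq Y\times X\times X$ be a subvariety through a point $(y,x,x)$, on which $w(y')+[x']-[x'']$ vanishes. Then $\nu_y(w)\ge\dim L-2$.
\end{lemma}

\begin{proof}
Let $\Delta\subseteq X\times X$ be the diagonal. Suppose that $L_y\cap\Delta$ is finite. A component of $L\cap(Y\times\Delta)$ through $(y,x,x)$ has dimension at least $\dim L-2$. As before, its image in $Y$ has the same dimension, and $w$ vanishes on it.

Otherwise $L_y\cap\Delta$ contains a curve. By (Z2) it then contains a point $(x_1,x_1)$ with $x_1$ on a rational curve. Apply Lemma \ref{lem:one} to $Y\times X$ at $(y,x_1)$, and then to $Y$ at $y$.
\end{proof}

\subsection{Generators for rational equivalence}
We call an effective zero-cycle of degree $n$ \emph{Lagrangian} if it lies on an $n$-dimensional subvariety of $X^{(n)}$ whose points all vanish in $A$. Any ordering of the cycle then lies on such a subvariety of $X^n$.

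\begin{lemma}\label{lem:gen}
An integral zero-cycle which vanishes in $A$ is an integral linear combination of Lagrangian cycles.
\end{lemma}

\begin{proof}
A point on a rational curve is Lagrangian. By (Z1), it remains to treat the divisor of a rational function $f$ on an irreducible curve $C_0\subseteq X$.

Write $f=s_1/s_2$, where $s_1,s_2\in\rH^0(X,\cO_X(kH))$ do not vanish identically on $C_0$. If $D_j$ is the divisor of $s_j$, then $\operatorname{div}f=C_0\cdot D_1-C_0\cdot D_2$ as cycles. Choose a very ample curve $C_1$, with no component in common with $D_1+D_2$, such that $C_0+C_1$ is very ample. Then
\[
C_0\cdot D_j=(C_0+C_1)\cdot D_j-C_1\cdot D_j .
\]
Multiplying $s_1$ and $s_2$ by a common general section, we can make $k$ as large as we like. It is therefore enough to show that a proper intersection $C\cdot D$ of effective very ample divisors is Lagrangian when its degree $n$ exceeds $C^2=2g-2$.

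The pairs $(C',\theta)$, with $C'\in|C|$ smooth and $\theta\in|\cO_{C'}(D)|$, form a $\PP^{n-g}$-bundle over an open subset of $|C|=\PP^g$. A general $\theta$ is reduced, and it determines $C'$ because $n>C^2$. So the closure $\Theta\subseteq X^{(n)}$ of the set of these $\theta$ is a subvariety of dimension $n$. Its points vanish in $A$, by \cite{BV04} and (Z5). It contains $C'\cdot D$ for general $C'\in|C|$, and hence it contains the limit $C\cdot D$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:elim}}
Append to $\xi$ the points of a Lagrangian cycle of degree $n$, all with the same sign. This increases $N$ by $n$. By taking products, it increases $\nu_{(y,\xi)}(w+s)$ by at least $n$. So it suffices to prove the inequality after this operation.

By Lemma \ref{lem:gen}, we may thus assume that $\sum\epsilon_j\xi_j$ is zero as a cycle. The coordinates of $\xi$ then fall into $N/2$ pairs of equal points with opposite signs. Lemma \ref{lem:two} removes these pairs one at a time, at a cost of at most two dimensions each. \qed

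\section{Families with constant second Chern class}\label{sec:upper}

In this section we prove one half of Theorem \ref{thm:exact}.

\begin{proposition}\label{prop:upper}
Let $\cE$ be admissible, and let $Z\subseteq\Def(\cE)$ be a subvariety on which $z(\srE_b)$ is constant. Then $\ell(Z)\le d(\cE)-\dim Z$.
\end{proposition}

\subsection{Systems and their defect}

\begin{definition}
A \emph{system} is a finite list $\bE=(\srE^1,\dots,\srE^s)$ of families over a smooth variety $T$, such that the \emph{class} $z(\bE)=\sum_j z(\srE^j_t)$ is independent of $t$. Its \emph{rank} is $\sum_j\rank\srE^j_t$. Its \emph{defect} is
\[
\delta(\bE)=\sum_j d(\srE^j_t)-\rank\Big(\kappa_t\colon T_tT\to\bigoplus_j\Ext^1(\srE^j_t,\srE^j_t)\Big),\qquad t\in T\text{ general}.
\]
\end{definition}

Let $Z\subseteq\Def(\cE)$ be a subvariety on which $z(\srE_b)$ is constant. The restriction of $\srE$ to the smooth locus of $Z$ is a system $\bE_Z$. Its Kodaira--Spencer map at $b$ has rank at least $\dim Z-k(b)$, so Lemma \ref{lem:kur}(ii) gives
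\begin{equation}\label{eq:defect}
\delta(\bE_Z)\le d(\cE)-\dim Z .
\end{equation}

Class, rank and defect do not change if we shrink $T$, tensor a member by a line bundle on $X$, or shift a member by an even integer. Shifting all members by one changes the sign of the class and of the rank, and preserves the defect. We can also \emph{adjoin} one system to another, over the product of their bases. All three invariants are then additive.

The main operation is the following. Let $\srF$ and $\srG$ be two members of $\bE$. Shrink $T$ to an affine open set on which the relative Ext sheaves from $\srG$ to $\srF$ are locally free. Let $T'\to T$ be the vector bundle with fibres $\Ext^1(\srG_t,\srF_t)$. Over $T'$ there is a tautological triangle $\srF\to\srE\to\srG\to\srF[1]$. To \emph{merge} $\srF$ and $\srG$ is to pull $\bE$ back to $T'$ and replace these two members by $\srE$. This preserves the class and the rank.

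\begin{lemma}\label{lem:merge}
Merging does not increase the defect.
\end{lemma}

\begin{proof}
Work at a general point $t'=(t,u)$ of $T'$, and let $W$ and $J$ be the spaces attached to the triangle at $t'$. Let $\kappa$ and $\kappa'$ be the total Kodaira--Spencer maps of the old system at $t$ and of the new system at $t'$.

By Lemma \ref{lem:ext}(ii), $\kappa'$ maps the vertical tangent space onto $W\oplus0$. Modulo this subspace it induces a map $\bar\kappa$ on $T_tT$, and $\rank\kappa'=\dim W+\rank\bar\kappa$. By Lemma \ref{lem:ext}(iii), $\kappa$ maps $\ker\bar\kappa$ into $J\oplus0$. Hence $\rank\kappa\le\rank\bar\kappa+\dim J$. With Lemma \ref{lem:ext}(i) we obtain
\[
\rank\kappa'-\rank\kappa\ge\dim W-\dim J=d(\srE_{t'})-d(\srF_t)-d(\srG_t).\qedhere
\]
\end{proof}

No vanishing or stability hypothesis is needed here. The lemma reflects the fact that extensions form a Lagrangian correspondence; see \cite{BD21} and, for a related use of syzygies, \cite{LM26}.

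\subsection{Systems of rank zero}

\begin{proposition}\label{prop:zero}
Every system $\bE$ of rank zero satisfies $\ell(z(\bE))\le\delta(\bE)$.
\end{proposition}

\begin{proof}
We simplify $\bE$ by the operations above, keeping its class and not increasing its defect.

\smallskip\noindent\emph{Step 1: reduction to vector bundles.}
Let $\srV$ be the Kuranishi family of the simple bundle $\cV$. By \eqref{eq:obs}, after shrinking, its base is smooth of dimension $2d(\cV)$. So $(\srV,\srV[1])$ is a system with class, rank and defect zero. Adjoin $k$ copies of it to each other and merge the $k$ unshifted members. We get an auxiliary system of class and rank zero and of defect $\le0$. Its members are shifts of families of bundles, and one of them, $\srV'$, is a family of bundles of rank $k\rank\cV$.

Suppose that a member $\srF$ of $\bE$ has Tor-amplitude $[a,b]$ at the general point, with $a<b$. At a very general $t$, represent $\srF_t$ by a complex of twisted bundles $P^a\to\dots\to P^b$. Choose $k$ with $\rank\srV'\ge\rank P^b+2$, and let $\cV'$ be a very general fibre of $\srV'$. For $n\gg0$ the bundle $\mathscr{H}om(\cV'(-nH),P^b)$ is globally generated. Its general section is surjective, because the nonsurjective matrices have codimension at least $3$. The cone of the induced morphism $\cV'(-nH)[-b]\to\srF_t$ is
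\[
P^a\to\dots\to P^{b-1}\oplus\cV'(-nH)\twoheadrightarrow P^b,
\]
and it has Tor-amplitude in $[a,b-1]$.

Now adjoin the auxiliary system shifted by $1-b$, twist $\srV'$ by $-nH$, and merge $\srF$ with $\srG=\srV'(-nH)[1-b]$. Our parameters were very general, so they lie in the open set used for merging, whatever $n$ is. The cone above is therefore a fibre of the merged family. Bounds on Tor-amplitude are open conditions, so the general fibre also has Tor-amplitude in $[a,b-1]$. After finitely many such steps, every member is a shift of a family of bundles.

\smallskip\noindent\emph{Step 2: reduction to line bundles on curves.}
Adjoin $(\srV,\srV[1])$ once more, make even shifts, and merge the members that lie in the same degree. The system becomes $(\srF^+,\srF^-[1])$, where $\srF^\pm$ are families of bundles of the same positive rank. Twist $\srF^-$ so negatively that, for a very general $t$, the bundle $\mathscr{H}om(\srF^-_t,\srF^+_t)$ is globally generated and $\det\srF_t^+\otimes(\det\srF^-_t)^\vee$ is ample.

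A general map $\srF^-_t\to\srF^+_t$ is transverse to the locus of matrices of corank one. It avoids the locus of corank at least two, which has codimension four (compare \cite[Lemma 4.10]{CLZZ}). So it is injective, and its cokernel is a twisted line bundle on a smooth curve, which is ample and hence connected. Merging and shrinking the base, we are left with a single family $\srQ$ of twisted line bundles on smooth connected curves $C_t\subseteq X$, of some genus $g$.

\smallskip\noindent\emph{Step 3: passage to zero-cycles.}
Each $\srQ_t$ is stable with $\chi(\srQ_t,\srQ_t)=-C_t^2=2-2g$, so $d(\srQ_t)=g$. The generic rank $\rho$ of the Kodaira--Spencer map is the dimension of the image of the base in the moduli space. Thus $g-\rho\le\delta(\bE)$.

The $m$-th tensor power of $\srQ_t$, taken on the gerbe over $C_t$, is an untwisted line bundle. Twist it by a fixed multiple of $H$ to get a line bundle $M_t$ on $C_t$ of degree $N>2g$. By Grothendieck--Riemann--Roch (see \cite[\S2.2]{CLZZ}), every $\xi\in|M_t|$ satisfies
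\[
[\xi]=-m\,z(\srQ_t)=-m\,z(\bE)\quad\text{in }A .
\]
A general $\xi$ is reduced. Since $N>C_t^2$, it determines $C_t$, and then $M_t$. It therefore determines $\srQ_t$ up to the finite group of $m$-torsion line bundles on $C_t$. As $\dim|M_t|=N-g$, these cycles sweep out a subvariety of $X^{(N)}$ of dimension $\rho+N-g$. By (Z3), (Z4) and (Z5),
\[
\ell(z(\bE))\le N-(\rho+N-g)=g-\rho\le\delta(\bE).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}
By \eqref{eq:defect}, a Beauville--Voisin object $\cF$ gives a system of defect $\le0$, with class $z(\cF)$ and rank $\rank\cF$. We claim that $z(\cF)=0$. Let $\cF_0$ be the bundle of Theorem \ref{thm:LL}. Take $\rank\cF_0$ copies of the system of $\cF$, and adjoin $|\rank\cF|$ copies of the system of $\cF_0$, shifted so that the total rank is zero. The result has defect $\le0$ and class $\rank(\cF_0)\,z(\cF)$. So the claim follows from Proposition \ref{prop:zero}.

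Since $\cE$ is admissible, adjoining systems of Beauville--Voisin objects and their shifts yields a system of rank $-\rank\cE$, class zero and defect $\le0$. Adjoin it to $\bE_Z$, and apply Proposition \ref{prop:zero} and \eqref{eq:defect}. \qed

\section{The dimension of Kuranishi spaces}\label{sec:dim}

No admissibility is assumed in this section. For $\cE\in\DX$ put
\[
\lambda(\cE)=\dim\Def(\cE)-d(\cE).
\]
Filter each cohomology sheaf of $\cE$ by dimension of support. Refine by Harder--Narasimhan filtrations, and then by Jordan--H\"older filtrations. We call the resulting stable sheaves the \emph{stable factors} of $\cE$. Let $\gamma(\cE)$ be the sum of $d(\cF)$ over the isomorphism classes of stable factors $\cF$, each counted once.

\begin{proposition}\label{prop:dim}
For every $\cE\in\DX$ we have $\lambda(\cE)\ge\gamma(\cE)$.
\end{proposition}

\begin{lemma}\label{lem:split}
If $\Hom(\cF,\cG)=0$ in the triangle \eqref{eq:tri}, then $\lambda(\cE)\ge\lambda(\cF)+\lambda(\cG)$.
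\end{lemma}

\begin{proof}
Let $\srF$ and $\srG$ be the Kuranishi families, pulled back to $S=\Def(\cF)\times\Def(\cG)$. Shrink $S$ around the origin so that the relative $\RHom$ from $\srG$ to $\srF$ is represented by a finite complex $K^\bullet$ of free modules whose differentials vanish at the origin. We have $K^2=0$, because $\Ext^2(\cG,\cF)=\Hom(\cF,\cG)^\vee=0$. So every section of $K^1\cong\cO_S\otimes\Ext^1(\cG,\cF)$ defines a morphism $\srG\to\srF[1]$, and the same holds after base change.

Choose a subspace $W_0\subseteq\Ext^1(\cG,\cF)$ which maps isomorphically onto $W$. The classes $u+u'$, with $u'\in W_0$, define a deformation of \eqref{eq:tri} over $S\times W_0$. Consider a tangent vector at the origin with $\kappa_\cE=0$. Since $J=0$, Lemma \ref{lem:ext}(iii) shows that it is tangent to $W_0$. Lemma \ref{lem:ext}(ii) then shows that it is zero. So the classifying map to $\Def(\cE)$ is unramified at the origin, and
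\[
\dim\Def(\cE)\ge\dim\Def(\cF)+\dim\Def(\cG)+\dim W .
\]
Now subtract the identity of Lemma \ref{lem:ext}(i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dim}]
Lemma \ref{lem:split} applies to truncation triangles, to the filtration of a sheaf by dimension of support, and to Harder--Narasimhan filtrations. It also applies when $\cE$ is semistable and $\cF$ is the largest subsheaf which is an iterated extension of copies of a given stable subsheaf with the same reduced Hilbert polynomial as $\cE$. In each of these cases $\gamma(\cE)\le\gamma(\cF)+\gamma(\cG)$. So we may assume that $\cE$ is an iterated extension of $n\geq1$ copies of one stable sheaf $\cF$. Then $\gamma(\cE)=g$, where $g=d(\cF)$.

If $g=0$, then $\Ext^1(\cE,\cE)=0$ and $\lambda(\cE)=0$. If $g\ge1$, then \eqref{eq:obs} gives
\[
\lambda(\cE)\ge d(\cE)-\dim\End(\cE)+1=1-\tfrac12\chi(\cE,\cE)=n^2(g-1)+1\ge g.\qedhere
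\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:half}]
Let $Y$ be an irreducible component of $\Def(\cE)$, and let $b\in Y$ lie on no other component. By Lemma \ref{lem:kur} and Proposition \ref{prop:dim},
\begin{equation}\label{eq:generic}
\dim Y-d(\cE)=\lambda(\srE_b)\ge\gamma(\srE_b).
\end{equation}
The last number is nonnegative.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Write $d=d(\cE)$. For $b\in\Def(\cE)$, write $z(b)=z(\srE_b)$ and $\ell(b)=\ell(\srE_b)$.

\subsection{Proof of Theorem \ref{thm:comp}}
We first show that every subvariety $Z\subseteq\Def(\cE)$ satisfies
\begin{equation}\label{eq:sub}
\dim Z\le d+\ell(Z).
\end{equation}
Let $i=\ell(Z)$. Choose a subvariety $L\subseteq Z\times X^i$ which maps onto $Z$ and on which $z(b)=[\xi]$. Choose $(b,\xi)\in L$ with $\ell(b)=i$. The fibre of $L\to X^i$ over $\xi$ contains a subvariety through $b$ of dimension at least $\dim Z-2i$, and $z$ is constant on it. Proposition \ref{prop:upper} gives $i\le d-\dim Z+2i$, which is \eqref{eq:sub}. In particular $\ell(Y)\ge\dim Y-d$.

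For the opposite inequality, take the filtrations which define the stable factors at the geometric generic point of $Y$, and spread them out. By generic flatness and openness of stability, we obtain a smooth variety $T$, an \'etale map $T\to Y$, and families of stable sheaves $\srF^1,\dots,\srF^s$ over $T$. After shrinking $T$, the $\srF^j_t$ are the distinct stable factors of $\srE_t$ for every $t$, and
\[
z(\srE_t)=\sum_j n_j\,z(\srF^j_t)
\]
with integers $n_j$ independent of $t$.

These families define a map from $T$ to a product of moduli spaces of stable sheaves, of total dimension $2\gamma$, where $\gamma=\gamma(\srE_t)$. The class $z$ is constant on the fibres. So a general $b\in Y$ lies on a subvariety of dimension at least $\dim Y-2\gamma$ on which $z$ is constant. By Proposition \ref{prop:upper} and \eqref{eq:generic},
\[
\ell(b)\le d-\dim Y+2\gamma\le\dim Y-d .
\]
Hence $\ell(Y)=\dim Y-d$. By (Z5), every point of $Y$, including $0$, has level at most $\ell(Y)$. \qed

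\subsection{Proof of Theorems \ref{thm:exact} and \ref{thm:strata}}
The following lemma transports Theorem \ref{thm:comp} from the very general point to every point. It does not use admissibility.

\begin{lemma}\label{lem:lift}
Let $Y\subseteq\Def(\cE)$ be a subvariety with $\ell(Y)\le\dim Y-d$. Let $b\in Y$ and $\eta\in X^i$ satisfy $z(b)=[\eta]$. Then $(b,\eta)$ lies on a subvariety $L\subseteq Y\times X^i$ of dimension at least $d+i$, on which $z(b')=[\eta']$.
\end{lemma}

\begin{proof}
Put $N=\ell(Y)$. Choose a subvariety $L_0\subseteq Y\times X^N$ which maps onto $Y$ and on which $z(b')=[\xi']$, and choose a point $(b,\xi)\in L_0$. We have $\dim L_0\ge d+N$. Define
\[
w(b',\eta')=z(b')-[\eta']\ \text{ on }Y\times X^i,\qquad s(\xi',\eta'')=[\eta'']-[\xi']\ \text{ on }X^{N}\times X^i .
\]
Then $s(\xi,\eta)=0$. The conditions $(b',\xi')\in L_0$ and $\eta'=\eta''$ define a subvariety of dimension at least $d+N+2i$. It passes through $(b,\eta,\xi,\eta)$, and $w+s$ vanishes on it. Proposition \ref{prop:elim} gives
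\[
\nu_{(b,\eta)}(w)\ge(d+N+2i)-(N+i)=d+i.\qedhere
\]
\end{proof}

Now let $\cE$ be admissible, and let $Y$ be an irreducible component of $\Def(\cE)$. Take $b\in Y$, put $i=\ell(b)$, and choose $\eta\in X^i$ with $z(b)=[\eta]$. By Theorem \ref{thm:comp}, Lemma \ref{lem:lift} provides a subvariety $L$ through $(b,\eta)$. We use its two projections.
\begin{enumerate}[(a)]
\item The fibre of $L\to X^i$ over $\eta$ has dimension at least $d-i$ at $b$. So $b$ lies on a subvariety of $Y$ of dimension at least $d-i$ on which $z$ is constant.
\item The fibre of $L\to Y$ over $b$ is finite, since otherwise (Z4) would give $\ell(b)<i$. So $b$ lies on a subvariety of $Y$ of dimension at least $d+i$ on which the level is at most $i$.
\end{enumerate}
Statement (a) for $b=0$ says that $\dim O_\cE\ge d-\ell(\cE)$. Proposition \ref{prop:upper} gives the opposite inequality. This proves Theorem \ref{thm:exact}.

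We turn to Theorem \ref{thm:strata}. Let $Z$ be as in (i). The set of points of $Y$ with the same class as $Z$ is a countable union of subvarieties $Z_k$, and any subvariety contained in this set lies in some $Z_k$. A very general $b\in Z$ lies only on those $Z_k$ which contain $Z$, and these equal $Z$ by maximality. So (a) gives $\dim Z\ge d-\ell(Z)$. Equality follows from Proposition \ref{prop:upper}.

Part (ii) follows in the same way from (b) and \eqref{eq:sub}, using the set of points of level at most $i$.

For (iii), let $N=\ell(Y)=\dim Y-d$, and let $L_0\subseteq Y\times X^N$ be as in the proof of Lemma \ref{lem:lift}. By Proposition \ref{prop:upper}, the fibre of $L_0\to X^N$ through a point of level $N$ has dimension at most $d-N$. As $\dim L_0\ge d+N$, this map is dominant. So it suffices to show that the points of level exactly $i$ are dense in $X^N$.

A very general point of $X^i$ has level $i$, by Theorem \ref{thm:comp} for a sum of $i$ distinct skyscraper sheaves. Choose the other $N-i$ coordinates on constant cycle curves. By (Z2), the points so obtained are dense in $X^N$. \qed

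\subsection{Proof of Proposition \ref{prop:adm}}
(i) If all objects are admissible, then \eqref{eq:old} follows from Theorem \ref{thm:exact}. Conversely, assume \eqref{eq:old}. The variety $Y=\Def(\cV)$ can be taken smooth of dimension $2d(\cV)$, and $\ell(Y)\le d(\cV)$. Write $z(\cV)=[\eta]$ with $\eta\in X^i$, and let $L\subseteq Y\times X^i$ be given by Lemma \ref{lem:lift}.

Over a suitable variety \'etale over the smooth locus of $L$, the bundles $\srV_b$ and the twisted skyscraper sheaves at the $i$ points form families. Since $z(\CC_x)=-[x]$, they form a system of class zero. Its Kodaira--Spencer map is injective, so its defect is $d(\cV)+i-\dim L\le0$. Merge all its members. We get a single family with constant class, whose Kodaira--Spencer map at a general fibre $\cF$ has rank at least $d(\cF)$. By Lemma \ref{lem:kur}(i) and (Z5), $\cF$ is a Beauville--Voisin object. Its rank is $\rank\cV$, which divides all ranks.

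(ii) In these cases, \cite[Lemma 2.3]{LL26} provides a stable twisted bundle of rank $e$ on a constant cycle Lagrangian subvariety of its moduli space. Such a bundle is a Beauville--Voisin object. For $e=1$, any twisted line bundle will do.

(iii) Choose $\beta\in\rH^2(X,\ZZ)$ such that $\beta/e$ is a B-field for $\srX$. Then $(e^2,e\beta,\beta^2/2)$ is an isotropic vector in the algebraic twisted Mukai lattice. The primitive vector on its ray has rank dividing $e^2$. For a generic polarization, the stable twisted sheaves with this primitive Mukai vector form a projective K3 surface \cite{Yos06}. A sheaf on a rational curve in that surface is a Beauville--Voisin object. \qed

\subsection{Further remarks}\label{ssec:rem}
We have not proved that all objects are admissible when $e\ge3$ and $\rank\NS(X)\le3$. In \cite[\S4]{CLZZ}, Beauville--Voisin bundles are constructed from Mukai vectors which are orthogonal to an isotropic vector. The following example shows that these need not give all ranks.

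Let $\NS(X)=\ZZ H$ with $H^2=250$. Take $\beta\in H^\perp$ with $\beta^2=4$, such that $H$ and $\beta$ span a primitive sublattice, and use the B-field $\beta/5$. The algebraic Mukai vectors are
\[
\bfv(k,c,s)=(5k,\,k\beta+cH,\,s),\qquad \bfv(k,c,s)^2=4k^2+250c^2-10ks .
\]
A primitive isotropic vector has $k=5k'$ and $2k'^2+5c^2=k's$. If $5\nmid k'$, then $s\equiv2k'\pmod5$. If $5\mid k'$, then $5\nmid s$ by primitivity. In both cases $4k'-s$ is prime to $5$. The pairing of this vector with $\bfv(k_1,c_1,s_1)$ is congruent to $5k_1(4k'-s)$ modulo $25$. So every vector orthogonal to it has rank divisible by $25$.

On this twisted surface our theorems cover all ranks divisible by $25$. By Proposition \ref{prop:adm} and its proof, their extension to all ranks and the validity of \eqref{eq:old} for all objects are both equivalent to the existence of one Beauville--Voisin object of rank $5$.

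\end{document}
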